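\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\ $\blacksquare$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
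\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\LARGE\bf Classification of complex subvarieties\\[2mm]
in Oeljeklaus-Toma manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract}\\
An Oeljeklaus-Toma (OT-) manifold is a compact complex manifold
built from a number field $K$ and a group of units of $K$.
We determine all complex subvarieties of all OT-manifolds, and of their
products. An irreducible subvariety of positive dimension in an OT-manifold is
smooth, totally geodesic for the flat affine connection, and finitely
covered by an OT-manifold of a subfield of $K$. The subfields that occur
are characterized by two arithmetic conditions, which gives a necessary and
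sufficient criterion for the absence of subvarieties. This answers a
question of Ornea and Verbitsky. The proof uses Stokes' formula and a
Gauss map to find affine lines in the universal cover lying over the subvariety.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{Subvarieties of OT-manifolds: earlier results}

Oeljeklaus and Toma \cite{OT} attached compact non-K\"ahler manifolds to
any number field $K$ with $s>0$ real and $2t>0$ non-real embeddings.
These OT-manifolds are quotients of $\H^s\times\C^t$ by groups of affine
maps, so they carry a flat torsion-free connection. For $s=t=1$ they
are Inoue surfaces \cite{Inoue}, which contain no curves.

Call a closed complex analytic subvariety {\bf non-trivial} if it is proper
and of positive dimension. Ornea and Verbitsky \cite{OV} proved that
there are no non-trivial subvarieties when $t=1$. For larger $t$ there
can be some, by \cite[Remark 1.7]{OT}. It was asked in \cite{OV} which
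OT-manifolds have subvarieties, whether the subvarieties can be
classified, and whether they are always totally geodesic.

Several partial answers are known. S.~Verbitsky showed that an OT-manifold contains
no curves \cite{V1}, and that its smooth compact surfaces are Inoue
surfaces \cite{V2}. Battisti and Oeljeklaus \cite{BO} showed that it contains no
divisors. The result closest to ours is due to Ornea, Verbitsky and
Vuletescu \cite{OVV}: a subvariety {\em of the smallest possible positive
dimension} is smooth and flat affine. They deduced that there are no
non-trivial subvarieties if every unit $u\neq1$ used in the construction
generates $K$, and observed that this condition is not necessary.
For powers of an OT-manifold, Moosa and Toma \cite{MT} proved that
finite-to-finite correspondences do not move in families.

In this paper we answer the three questions above for all OT-manifolds,
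with no restriction on the field, the units or the subvariety. We
do the same for products of OT-manifolds, which also
describes all meromorphic maps between them. The questions of \cite{OV} about
vector bundles are not addressed here.

\medskip

The argument goes as follows. Let $\tilde Z\subset\H^s\times\C^t$ be a
component of the preimage of a subvariety. The exact semipositive form
$\omega_0$ introduced in \cite{OV} forces the projection
$\tilde Z\to\H^s$ to have fibres of positive dimension. When $t=1$ such a
fibre is the whole of $\C$, and this is the starting point of \cite{OV}.
When $t>1$ it could a priori be any analytic subset of $\C^t$.

A recurrence argument first shows that the projection has the
largest rank allowed by the units preserving $\tilde Z$. Stokes' formula then gives
multiplicative relations between the embeddings of these units. We apply it
to the Fubini-Study form pulled back by the Gauss map of the fibres,
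and find that the fibres contain affine lines. By Kronecker's theorem,
$\tilde Z$ is therefore invariant under a rational space of translations
$N\subset K$. A parity argument shows that $N$ spans the tangent spaces of
$\tilde Z$, and a Galois argument shows that $N$ is a multiple of a subfield.

The use of the Gauss map to produce translations is modelled on
the theory of subvarieties of complex tori (see \cite[\S10]{Ueno}).
In \cite{OVV} the tangent spaces of a minimal subvariety are described by
sections of flat line bundles, which have no zeros because
the subvariety has no divisors. The same sections define
our Gauss map, but we need no information on their zeros.

\subsection{Number fields and the special submanifolds}
\label{ss:construction}

Let $\sigma_1,\dots,\sigma_s$ be the real embeddings of $K$. Choose a set
$\Phi=\{\sigma_{s+1},\dots,\sigma_{s+t}\}$ containing one embedding from
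each pair of conjugate non-real embeddings. Using
$(\sigma_1,\dots,\sigma_{s+t})$, we regard $K$ as a subring of
\[
K_\R:=\R^s\times\C^t\subset\C^{s+t},
\]
with coordinatewise multiplication. The ring of integers $\calo_K$ is a
lattice in $K_\R$. An element $\xi\in K$ is {\bf totally positive} if
$\sigma_a(\xi)>0$ for all $a\le s$. A group $U$ of totally positive units
of $\calo_K$ is {\bf admissible} if $(\log\sigma_1,\dots,\log\sigma_s)$ maps it
isomorphically onto a lattice in $\R^s$. In this case
$\Gamma:=\calo_K\rtimes U$ acts on $\tilde M:=\H^s\times\C^t$, where $\H$ is
the upper half-plane, by the maps $z\mapsto uz+n$, $u\in U$, $n\in\calo_K$.
The action is free, properly discontinuous and cocompact \cite{OT}.

\begin{definition}
The quotient $M=M(K,\Phi,U):=\tilde M/\Gamma$ is an {\bf OT-manifold}.
We write $\pi:\tilde M\to M$ for the covering map.
\end{definition}

A product $M=M_1\times\dots\times M_r$ of OT-manifolds
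$M_i=M(K_i,\Phi_i,U_i)$ is given by the same formulas, with
$K=\prod K_i$, $U=\prod U_i$ and $\Phi=\bigsqcup\Phi_i$. An {\bf embedding} of
$K$ then means a unital ring homomorphism $K\to\C$. It factors through exactly
one $K_i$, and we say that it {\bf belongs to} $K_i$. An irreducible
subvariety of $M$ is {\bf non-degenerate} if none of its projections to the
$M_i$ is a point. For $r=1$ this only means that its dimension is positive.
An arbitrary irreducible subvariety is a product of points and of a
non-degenerate subvariety in the product of the remaining factors.

Let $F\subset K$ be a unital $\Q$-subalgebra; for $r=1$ it is a subfield.
Denote by $s_F$ and $2t_F$ the numbers of its real and non-real embeddings.

\begin{definition}\label{def:special}
The subalgebra $F$ is {\bf special} if
\begin{description}
\item[(a)] $\rk(U\cap F)=s_F$, and
\item[(b)] for each non-real embedding of $F$, its extensions to $K$ lie
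either all in $\Phi$ or all in $\bar\Phi$.
\end{description}
\end{definition}

For any $F$, the rank of $U\cap F$ is at most the number of embeddings of
$F$ which have a real extension to $K$, because $U$ is admissible. So if $F$
is special, each of its real embeddings has a real extension.
Write $F$ as a product of fields $F_\lambda$. The group $U\cap F$ splits
accordingly, and its factors are admissible for the $F_\lambda$.
Each $F_\lambda$ has a real embedding, hence also a non-real one, by
Dirichlet's unit theorem.

Let $\Phi_F$ be the set of non-real embeddings of a special $F$ whose
extensions lie in $\Phi$. Index the coordinates of
$\tilde M_F:=\H^{s_F}\times\C^{t_F}$ by the real embeddings of $F$
and the elements of $\Phi_F$. The inclusion $F\subset K$ extends to the injective
$\C$-linear map
\[
\Delta:\C^{s_F+t_F}\to\C^{s+t},\qquad \Delta(z)_a:=z_{\sigma_a|_F}.
\]
Its image is the complex span of $F$, and $\Delta^{-1}(\tilde M)=\tilde M_F$.
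For a totally positive $\xi\in K$ and any $\kappa\in K$, put
\[
Z(F,\xi,\kappa):=\pi\bigl(\kappa+\xi\Delta(\tilde M_F)\bigr)\subset M .
\]
Submanifolds of this kind, with $\xi=1$ and $\kappa=0$, appear in
\cite[Remark 1.7]{OT}, \cite{V2} and \cite[Section 3]{OVV}.
Our main result is that the list is complete.

\begin{theorem}\label{thm:intro}
Let $M=M(K,\Phi,U)$ be any OT-manifold. Its irreducible subvarieties of
positive dimension are exactly the sets $Z(F,\xi,\kappa)$, where $F\subset K$
is a special subfield. Each of them is smooth and totally geodesic, and
has a finite unramified cover $M(F,\Phi_F,U')$, with $U'$ of finite index in
$U\cap F$. The same holds for non-degenerate subvarieties of a product of
OT-manifolds, with subalgebras in place of subfields.
\end{theorem}

\begin{pf}
This is Theorem \ref{thm:main} below.
\end{pf}

\begin{corollary}\label{cor:criterion}
An OT-manifold $M(K,\Phi,U)$ has no non-trivial subvarieties if and only if
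no proper subfield of $K$ is special.
\end{corollary}

A proper special subfield $F$ satisfies $t\ge[K:F]\,t_F\ge2$ and
$U\cap F\ne\{1\}$. Thus Corollary \ref{cor:criterion} contains both the theorem
of \cite{OV} and the sufficient condition of \cite{OVV}. It is proved in
Subsection \ref{ss:consequences}, where we also obtain the sharp bound
$\dim Z\le\frac12\dim M$ for non-trivial subvarieties, and exhibit two
diffeomorphic OT-manifolds of which only one has non-trivial subvarieties.

\section{The null-foliation on a subvariety}
\label{s:foliation}

In this section and the next, $M=M_1\times\dots\times M_r$ is a product of
$r\ge1$ OT-manifolds, and $Z\subset M$ is a non-degenerate irreducible
subvariety of dimension $d$. Fix an irreducible component $\tilde Z$ of
$\pi^{-1}(Z)$. Let $G\subset\Gamma$ be its stabilizer, let
$\Lambda:=G\cap\calo_K$, and let $V\subset U$ be the image of $G$.
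For $a\le s$ we write $z_a=x_a+\sqrt{-1}\,y_a$.

Let $\hat Z\to Z$ be any bimeromorphic holomorphic map from a compact
complex manifold. The connected components of $\hat Z\times_M\tilde M$
correspond to the irreducible components of $\pi^{-1}(Z)$. Let $Z^\sharp$ be
the one over $\tilde Z$. It is a Galois covering of $\hat Z$ with group $G$,
and a proper modification of $\tilde Z$. In particular, $G$ acts
cocompactly on $Z^\sharp$ and on $\tilde Z$.

\begin{claim}\label{cl:max}
Let $a,b\le s$.
\begin{description}
\item[(i)] If $\sigma_a=\sigma_b$ on $V$, then $z_a=cz_b+c'$ on $\tilde Z$, for
some $c>0$ and $c'\in\R$.
\item[(ii)] The function $z_a$ is not constant on $\tilde Z$.
\end{description}
\end{claim}

\begin{pf}
In (i), the function $y_a/y_b$ is $G$-invariant, so it attains its maximum
$c$ on $\tilde Z$. The imaginary part of $z_a-cz_b$ then attains its maximum
$0$, and $z_a-cz_b$ is a real constant.

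Suppose that $z_a$ is a constant $\zeta\in\H$, and that $\sigma_a$ belongs to
$K_i$. For an element $z\mapsto uz+n$ of $G$ we have
$\sigma_a(u)\zeta+\sigma_a(n)=\zeta$, whence $\sigma_a(u)=1$ and
$\sigma_a(n)=0$. So $G$ acts trivially on $\tilde M_i$. The coordinates of
$\tilde M_i$ descend to $\hat Z$ and are therefore constant, contrary to non-degeneracy.
\end{pf}

Renumber the real embeddings so that $\sigma_1,\dots,\sigma_k$ restrict to
pairwise distinct characters of $V$, and each $\sigma_a$, $a\le s$, agrees on $V$
with one of them. Put
\[
p:=(z_1,\dots,z_k),\qquad y:=(y_1,\dots,y_k),\qquad
\nu:=\sigma_1\cdots\sigma_k:V\to\R_{>0}.
\]
Let $S_i$ be the set of $b\le k$ such that $\sigma_b$ agrees on $V$ with a real
embedding belonging to $K_i$. We shall use the following three facts repeatedly.

\begin{description}
\item[(A)] On $\tilde Z$, the map $p$ determines $z_1,\dots,z_s$. If
$v\in K_\R$ and $\tilde Z+v=\tilde Z$, then $v_a=cv_b$ in the situation of
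Claim \ref{cl:max}(i). In particular, if such a $v$ lies in $K$ and has
a non-zero component in $K_i$, then $\sigma_b(v)\ne0$ for all $b\in S_i$.
\item[(B)] The map $y$ is proper from $\tilde Z/\Lambda$, and from
$Z^\sharp/\Lambda$, to $\R^k_{>0}$. Indeed, $(\log\sigma_1,\dots,\log\sigma_k)$ embeds
$V=G/\Lambda$ discretely in $\R^k$, so $V$ acts properly on $\R^k_{>0}$. It
acts cocompactly on the source, and $y$ is equivariant.
\item[(C)] Every $V$-invariant subspace of $\R^k$ or $\C^k$ is a coordinate
subspace, because the $k$ characters are distinct.
\end{description}

\begin{proposition}\label{pr:rank}
The map $p:\tilde Z\to\H^k$ has generic rank $k$, and $q:=d-k$ is positive.
\end{proposition}

\begin{pf}
Let $l\ge1$ be the generic rank of $p$. Let $\tilde Z^\circ$ be the
connected open set of smooth points of $\tilde Z$ where the rank is $l$.
As in \cite{OV}, consider the semipositive form
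\[
\omega_0:=\sum_{a\le s}\frac{dx_a\wedge dy_a}{y_a^2}
=d\Bigl(\sum_{a\le s}\frac{dx_a}{y_a}\Bigr).
\]
It is exact on $M$, so $\int_Z\omega_0^d=0$, which gives $l<d$.
It remains to prove that $l=k$. We use induction on $r$, and
suppose that $l<k$. Put
\[
E:=\bigcap_{z\in\tilde Z^\circ}dp(T_z\tilde Z)\subset\C^k .
\]
This space is $V$-invariant, so $E=\C^I$ for some $I\subset\{1,\dots,k\}$.

\smallskip\noindent{\em Step 1: small periods lie in $E$.}
A suitable small open subset of $\tilde Z^\circ$ is mapped submersively by $p$
onto a graph $Y=\{(\zeta,h(\zeta))\mid\zeta\in D\}$, relatively compact in
$\H^k$. Here $D\subset\C^l$ is a ball, $h$ is holomorphic, and we have permuted
the coordinates if necessary. Call a small vector
$v=(v',v'')\in\C^l\times\C^{k-l}$ a {\bf period} if
$h(\zeta+v')=h(\zeta)+v''$ on $D\cap(D-v')$. By the identity theorem,
the difference of two small periods is a period.

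By analytic continuation along $\tilde Z^\circ$, a vector $v$ lies in $E$
if and only if $dh(v')\equiv v''$. So small vectors of $E$ are periods.
Conversely, all sufficiently small periods lie in $E$. Otherwise, projecting
orthogonally, we get non-zero periods $v_m\in E^\perp$ tending to $0$.
A limit point $v$ of $v_m/|v_m|$ satisfies $dh(v')\equiv v''$, and is
thus a unit vector in $E\cap E^\perp$.

\smallskip\noindent{\em Step 2: recurrence.}
By (B), $p^{-1}(Y)\subset C+\Lambda$, where $C$ is the intersection of
$\tilde Z$ with a closed polydisc contained in $\tilde M$. The set $p(C)$ is
compact and subanalytic, of real dimension at most $2l$. A compact subanalytic set
is the image of a compact real analytic manifold of the same dimension under an
analytic map \cite[Theorem 0.1]{BM}. Hence $\mathcal H(p(C))<\infty$, where
$\mathcal H$ is the $2l$-dimensional Hausdorff measure.

Let $Y_\epsilon\subset Y$ be a non-empty open subset of diameter less than $\epsilon$.
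For $n\in\Lambda$ put $A_n:=Y_\epsilon\cap(p(C)+p(n))$. Since $l<d$, the fibre
of $p$ over a point of $Y_\epsilon$ has positive dimension. By (A) it
is a closed analytic subset of a copy of $\C^t$, so it is unbounded. Therefore each
point of $Y_\epsilon$ lies in infinitely many $A_n$, and
$\sum_n\mathcal H(A_n)=\infty$.

All the sets $A_n-p(n)$ lie in $p(C)$, so two of them meet in a set of positive
measure. Taking the difference of their indices, we get
$n\in\Lambda\setminus\{0\}$ with
\[
\mathcal H\bigl(Y_\epsilon\cap(Y_\epsilon+p(n))\bigr)>0 .
\]
Then $|p(n)|<\epsilon$, and $p(n)$ is a period by the identity theorem.
For small $\epsilon$, Step 1 gives $p(n)\in E$. Choose $i$ such that $n$ has a
non-zero component in $K_i$. By (A), $S_i\subset I$.

\smallskip\noindent{\em Step 3: conclusion.}
If $r=1$, then $I=\{1,\dots,k\}$, contradicting $l<k$. If $r>1$, let $Z'$ be the
projection of $Z$ to the product of the factors other than $M_i$.
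The projection of $\tilde Z$ lies in an irreducible component $\tilde Z'$ of the
preimage of $Z'$, and contains an open subset of it. Hence the projection
of $G$ stabilizes $\tilde Z'$.

The embeddings $\sigma_b$ with $b\le k$, $b\notin I$, do not belong to $K_i$, and
they are pairwise distinct on the group of units attached to $\tilde Z'$.
By induction, the corresponding $dz_b$ are generically independent on
$\tilde Z'$, hence on $\tilde Z$. Since $dp(T_z\tilde Z)$ also contains $\C^I$,
we get $l=k$, again a contradiction.
\end{pf}

Put $\vol:=\bigwedge_{a\le k}dx_a\wedge dy_a$. The next lemma is the source
of all the multiplicative relations that we need.

\begin{lemma}\label{le:stokes}
Let $\eta$ be a product of $q$ smooth, closed, semipositive,
$\Lambda$-invariant $(1,1)$-forms on $Z^\sharp$. Suppose that
$\vol\wedge\eta\not\equiv0$, and that there is a character $\chi:V\to\R_{>0}$ with
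$g^*\eta=\chi(u)\eta$ for every $g\in G$ with image $u\in V$.
Then $\nu\chi=1$, and $y(\tilde Z)=\R^k_{>0}$.
\end{lemma}

\begin{pf}
By (B), the formula
\[
\mu(f):=\int_{Z^\sharp/\Lambda}f(y)\,\vol\wedge\eta,
\qquad f\in C^\infty_c(\R^k_{>0}),
\]
defines a non-zero positive measure on $\R^k_{>0}$. For $b\le k$,
\[
\frac{\partial f}{\partial y_b}(y)\,\vol\wedge\eta
=-d\Bigl(f(y)\,dx_b\wedge\bigwedge_{a\le k,\ a\ne b}(dx_a\wedge dy_a)\wedge\eta\Bigr),
\]
and the form in brackets has compact support on $Z^\sharp/\Lambda$. By Stokes'
formula, all partial derivatives of $\mu$ vanish. So $\mu$ is a positive multiple
of the Lebesgue measure. In particular, the closed set $y(\tilde Z)$ is the whole of
$\R^k_{>0}$.

An element $g\in G$ acts on $Z^\sharp/\Lambda$, and $g^*\vol=\nu(u)^2\vol$. Thus
\[
\mu(f)=\nu(u)^2\chi(u)\,\mu(f\circ u)=\nu(u)\chi(u)\,\mu(f)
\]
for all $f$.
\end{pf}

For $J\subset\{s+1,\dots,s+t\}$ write
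\[
\sigma_J:=\prod_{j\in J}\sigma_j,\quad
\beta_J:=\bigwedge_{j\in J}\sqrt{-1}\,dz_j\wedge d\bar z_j,\quad
\Psi_J:=dz_1\wedge\dots\wedge dz_k\wedge\bigwedge_{j\in J}dz_j .
\]
Call $J$ a {\bf basis} if $|J|=q$ and $\Psi_J\not\equiv0$ on $\tilde Z$. Bases exist,
by Proposition \ref{pr:rank} and (A).

\begin{corollary}\label{cor:relation}
The map $(\log\sigma_1,\dots,\log\sigma_k)$ embeds $V$ as a lattice in $\R^k$.
For every basis $J$,
\begin{equation}\label{eq:relation}
\nu\,|\sigma_J|^2=1\quad\text{on }V.
\end{equation}
\end{corollary}

\begin{pf}
Apply Lemma \ref{le:stokes} to $\eta=\beta_J$. It gives \eqref{eq:relation},
and shows that $V$ acts cocompactly on $\R^k_{>0}$. Discreteness was noted in (B).
\end{pf}

Fix a basis $J$. Let $\tilde Z_J$ be the dense open set of smooth points of
$\tilde Z$ where $\Psi_J\ne0$. The functions $z_1,\dots,z_k$ and $z_j$, $j\in J$, are
local coordinates on $\tilde Z_J$. For $j\in J$, denote the coordinate vector field
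$\partial/\partial z_j$ of this chart by $v_j$. The vectors $v_j(z)$ form a basis of
$\ker(dp|_{T_z\tilde Z})\subset\{0\}\times\C^t$.

\begin{proposition}\label{pr:lines}
Let $j\in J$, and assume that $|\sigma_j|\not\equiv1$ on $V$. Then
$z+\C v_j(z)\subset\tilde Z$ for all $z\in\tilde Z_J$.
\end{proposition}

\begin{pf}
Consider the meromorphic map $\gamma:=[\Psi_{J'}]$ from $Z^\sharp$ to a
projective space, where $J'$ runs through all bases. At a point of $\tilde Z_J$ it
gives the Pl\"ucker coordinates of the subspace $\ker dp\subset\C^t$. So $v_j(z)$
depends only on $\gamma(z)$.

An element of $G$ multiplies $\Psi_{J'}$ by $\nu(u)\sigma_{J'}(u)$. Hence the
ideal sheaf generated by the coefficients of these forms descends to $\hat Z$.
Replacing $\hat Z$ by a smooth modification on which this ideal is invertible, we
may assume that $\gamma$ is holomorphic. By \eqref{eq:relation}, the number
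$|\sigma_{J'}(u)|$ does not depend on $J'$. So $G$ acts on the target of $\gamma$ by
{\em unitary} projective transformations, and the pullback
$\Omega:=\gamma^*\omega_{FS}$ of the Fubini-Study form is $G$-invariant.

Take $\eta:=\Omega\wedge\beta_{J\setminus\{j\}}$. Its character is
$\chi=|\sigma_{J\setminus\{j\}}|^2$, and $\nu\chi=|\sigma_j|^{-2}\not\equiv1$. By
Lemma \ref{le:stokes}, $\vol\wedge\eta\equiv0$. In the coordinates of
$\tilde Z_J$ this reads $\Omega(v_j,\bar v_j)=0$, that is, $d\gamma(v_j)=0$.
Thus $v_j$ is constant along its own integral curves, and these curves are open
subsets of affine lines. The line $z+\C v_j(z)$ lies in $\tilde M$, and
$\tilde Z$ is a closed analytic subset of $\tilde M$. So it contains the whole line.
\end{pf}

\section{Translations preserving a subvariety}
\label{s:translations}

The lines of Proposition \ref{pr:lines} lead to symmetries of $\tilde Z$. Define
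\[
T:=\{v\in K_\R\mid \tilde Z+cv=\tilde Z\text{ for all }c\in\R\},\qquad
T^0:=T\cap(\{0\}\times\C^t).
\]
Both are $V$-invariant real vector spaces. Let $N:=T\cap K$, and let
$W\subset\C^{s+t}$ be the complex span of $T$.

\begin{theorem}\label{thm:affine}
There is $\kappa\in K$ such that $\tilde Z=(\kappa+W)\cap\tilde M$. Moreover, $N$ spans $T$ over $\R$,
$\dim_\Q N=k+2q$, and $\dim_\C W=k+q$.
\end{theorem}

The proof occupies the rest of this section. We say that a real subspace of $K_\R$
is {\bf rational} if it is spanned by elements of $K$.

\begin{lemma}\label{le:rational}
The space $T$ is rational, and $T^0$ is a complex subspace of $\C^t$.
There is a dense set of points $z\in\tilde Z$ such that every real
subspace $P\subset K_\R$ with $z+P\subset\tilde Z$ is contained in $T$.
\end{lemma}

\begin{pf}
For a real subspace $P\subset K_\R$ put
\[
B_P:=\{z\in\tilde Z\mid z+P\subset\pi^{-1}(Z)\}.
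\]
This is an intersection of analytic sets, so it is analytic. Let $P'$ be the smallest
rational subspace containing $P$. By Kronecker's theorem, $P+\calo_K$ is dense in
$P'+\calo_K$. Since $\pi^{-1}(Z)$ is closed and $\calo_K$-invariant, $B_P=B_{P'}$.

Suppose that $B_P=\tilde Z$. Then $\tilde Z+v$ is an irreducible component of
$\pi^{-1}(Z)$ for each $v\in P$. Pick $z\in\tilde Z$ lying on no other
component. For small $v$ the same is true of $z+v$, so $\tilde Z+v=\tilde Z$.
Hence $P\subset T$. Applying this to $P=T'$, we see that $T$ is rational.

There are countably many rational subspaces $P\not\subset T$, and for each of them $B_P$ is
a proper analytic subset of $\tilde Z$. By Baire's theorem the complement of
their union is dense, and its points have the required property.

Finally, let $v\in T^0$ and $z\in\tilde Z$. The complex line $z+\C v\subset\tilde M$
meets $\tilde Z$ in an analytic set containing a real line, so it lies in $\tilde Z$.
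Thus $\C v\subset T^0$.
\end{pf}

\begin{lemma}\label{le:onto}
We have $p(T)=\R^k$.
\end{lemma}

\begin{pf}
By (C), $p(T)=\R^I$ for some $I\subset\{1,\dots,k\}$. Let $j\in J$ be such that
$|\sigma_j|\not\equiv1$ on $V$, and let $\sigma_j$ belong to $K_i$. By Proposition
\ref{pr:lines} and Lemma \ref{le:rational}, $T$ contains some $v_j(z)$, whose
$j$-th coordinate is $1$. As $T$ is rational, some element of $N$ has
a non-zero component in $K_i$. By (A), $S_i\subset I$.

Since $U_i$ is admissible, the homomorphism $\log|\sigma_j|$ on $U_i$ is a real linear
combination of the logarithms of the real embeddings of $K_i$. On $V$ it is
therefore a combination of the $\log\sigma_b$, $b\in I$. This last statement is
also trivially true for the remaining $j\in J$. Now \eqref{eq:relation} expresses
$\sum_{b\le k}\log\sigma_b$ as a combination of the $\log\sigma_b$, $b\in I$.
The functions $\log\sigma_1,\dots,\log\sigma_k$ on $V$ are linearly independent by Corollary
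\ref{cor:relation}, so $I=\{1,\dots,k\}$.
\end{pf}

We can now remove the assumption made in Proposition \ref{pr:lines}.

\begin{lemma}\label{le:parity}
For every $j>s$ we have $|\sigma_j|\not\equiv1$ on $V$.
\end{lemma}

\begin{pf}
For a character $\rho:V\to\C^*$, let $m(\rho)$ be its multiplicity in
$N\otimes_\Q\C$. This representation is defined over $\Q$, so
$m(\tau\circ\rho)=m(\rho)$ for all $\tau\in\Aut(\C)$. By (A) and Lemma \ref{le:onto},
there is an exact sequence of semisimple real representations of $V$,
\begin{equation}\label{eq:exact}
0\longrightarrow T^0\longrightarrow T\stackrel{p}{\longrightarrow}\R^k\longrightarrow0 .
\end{equation}
The action on $T^0$ is complex linear, so its eigenspaces for real characters have
even real dimension. Hence a real character $\rho$ has odd multiplicity $m(\rho)$
if and only if it is one of $\sigma_1,\dots,\sigma_k$.

Suppose that $\bar\sigma_j=1/\sigma_j$ on $V$. The field to which $\sigma_j$ belongs
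has a real embedding $\sigma_a$, and $\sigma_a=\tau\circ\sigma_j$ for some
$\tau\in\Aut(\C)$. Then $\tau\circ\bar\sigma_j=1/\sigma_a$ on $V$, and
\[
m(1/\sigma_a)=m(\bar\sigma_j)=m(\sigma_j)=m(\sigma_a)
\]
is odd. So both $\sigma_a$ and $1/\sigma_a$ occur among the characters
$\sigma_1,\dots,\sigma_k$ of $V$. This contradicts the linear independence of their
logarithms.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thm:affine}:}
By Lemma \ref{le:parity}, Proposition \ref{pr:lines} applies to all $j\in J$.
By Lemma \ref{le:rational}, $\ker(dp|_{T_z\tilde Z})\subset T^0$ for a dense set of
$z\in\tilde Z_J$. The opposite inclusion is clear, so $\dim_\C T^0=q$. Now
\eqref{eq:exact} gives $\dim_\Q N=\dim_\R T=k+2q$.

The space $W$ is tangent to $\tilde Z$ at every smooth point. It contains $T^0$ and
maps onto $\C^k$, so its dimension is at least $k+q=d$. Therefore
$T_z\tilde Z=W$ at all smooth points, and $\tilde Z$ lies in an affine subspace
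$z^0+W$. The set $(z^0+W)\cap\tilde M$ is convex and of the same dimension, so it equals $\tilde Z$.

By Corollary \ref{cor:relation}, there is $u\in V$ with $\sigma_a(u)\neq1$ for all
$a\le s$. Then $u-1$ is invertible in $K$. Take an element $z\mapsto uz+n$ of $G$,
and put $\kappa:=n/(1-u)$. We have $(u-1)(z^0-\kappa)=uz^0+n-z^0\in W$.
Since $u-1$ acts bijectively on $\C^{s+t}$ and preserves $W$, it follows that
$z^0-\kappa\in W$.\ $\blacksquare$

\section{Complex subvarieties in arbitrary OT-manifolds}

\subsection{The classification}

\begin{theorem}\label{thm:main}
Let $M$ be a product of $r\ge1$ OT-manifolds, given by $(K,\Phi,U)$. The
non-degenerate irreducible subvarieties of $M$ are exactly the sets
$Z(F,\xi,\kappa)$, with $F\subset K$ special, $\xi\in K$ totally positive and
$\kappa\in K$. Each is a smooth totally geodesic submanifold. It has a finite
unramified cover $M(F,\Phi_F,U')$, with $U'$ of finite index in $U\cap F$, which is a
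product of OT-manifolds, one for each field factor of $F$.
\end{theorem}

\begin{pf}
Let $Z$ be a non-degenerate irreducible subvariety. By Proposition
\ref{pr:field} below, $W=\xi\Delta(\C^{s_F+t_F})$ for a special $F$ and a totally
positive $\xi$. Theorem \ref{thm:affine} then gives $Z=Z(F,\xi,\kappa)$.
The converse and the remaining statements are Proposition \ref{pr:converse}.
\end{pf}

\begin{proposition}\label{pr:field}
In the notation of Section \ref{s:translations}, the subalgebra
\[
F:=\{f\in K\mid fN\subset N\}
\]
is special, and $N=\xi F$ for a totally positive $\xi\in K$.
\end{proposition}

\begin{pf}
Note that $V\subset F$. Let $H:=\Hom_\Q(N,\C)$. For an embedding $e$ of $K$, write
$[e]\in H$ for its restriction to $N$. These vectors span $H$. They are all
non-zero, because $N$ has a non-zero projection to each $K_i$, by (A) and Lemma \ref{le:onto}.
Decompose $H=\bigoplus_\phi H_\phi$ under the action of $F$, where $\phi$ runs
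through the embeddings of $F$. The space $H_\phi$ is spanned by the set
$\mathcal S_\phi$ of all $[e]$ with $e|_F=\phi$.

\smallskip\noindent{\em Step 1: if $H_\phi=P\oplus Q$ and
$\mathcal S_\phi\subset P\cup Q$, then $P=0$ or $Q=0$.}
Identify $K\otimes_\Q\C$ with the algebra of functions on the set of embeddings of $K$.
Let $f(e)=1$ if $[e]\in P$, and $f(e)=0$ otherwise. The projector of $H$ onto
$P$, along $Q$ and the other $H_{\phi'}$, sends $[e]$ to $f(e)[e]$. Its
transpose is multiplication by $f$ on $N\otimes\C$, so $f$ preserves
$N\otimes\C$. As $F$ is defined by linear conditions over $\Q$, this means
that $f\in F\otimes\C$. So $f$ is constant on the extensions of $\phi$, and $\mathcal S_\phi$ lies
entirely in $P$ or entirely in $Q$.

\smallskip\noindent{\em Step 2: $F$ is special.}
Let $A\subset H$ be the span of $[\sigma_1],\dots,[\sigma_{s+t}]$, and let $A'$ be its
complex conjugate. Then $A+A'=H$ and $\dim A=\dim W=k+q$. Since $\dim H=k+2q$,
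the space $R:=A\cap A'$ has dimension $k$. By Lemma \ref{le:onto}, the vectors
$[\sigma_1],\dots,[\sigma_k]\in R$ are independent, so they form a basis of $R$.
The spaces $A$, $A'$ and $R$ are $F$-invariant, and we denote their components in $H_\phi$ by
$A_\phi$, $A'_\phi$ and $R_\phi$. The embeddings $\sigma_1,\dots,\sigma_k$ are distinct on
$V$, hence on $F$. So $R_\phi$ is a line if $\phi$ is one of
$\sigma_1|_F,\dots,\sigma_k|_F$, and is zero otherwise.

Suppose that $R_\phi=0$. Then $\phi$ has no real extension, and
$H_\phi=A_\phi\oplus A'_\phi$. By Step 1 one of the summands is zero, so the extensions of $\phi$
lie all in $\Phi$ or all in $\bar\Phi$. In particular, $\phi$ is not real.
This proves condition (b) of Definition \ref{def:special}, and shows that $s_F=k$.
Since $k=\rk V\le\rk(U\cap F)\le s_F$, condition (a) holds too.

\smallskip\noindent{\em Step 3: each $H_\phi$ is a line.}
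Let $e$ be an embedding of $K$, and $\phi=e|_F$. We claim that there are subspaces
$P$, $Q$ of equal dimension with
\[
P+Q=H_\phi,\qquad P\cap Q=\C[e],\qquad \mathcal S_\phi\subset P\cup Q.
\]
If $e$ is real, take $P=A_\phi$ and $Q=A'_\phi$, which are exchanged by
conjugation. The group $\Aut(\C)$ acts on $H$ by semilinear bijections, and $\tau \in \Aut(\C)$
sends $[e]$ to $[\tau\circ e]$ and $H_\phi$ to $H_{\tau\circ\phi}$. Every
embedding of $K$ is conjugate to a real one under this group, so the claim holds for
all $e$. By Step 1 and Lemma \ref{le:linear} below, $\dim H_\phi=1$.

\smallskip
It follows that $N$ is a free $F$-module of rank one, $N=\xi F$, and $\xi$ is
invertible because all $[e]$ are non-zero. If two real embeddings of $K$ agree on
$F$, they agree on $V$, and by (A) they have the same sign on $\xi$.
Since $F$ is dense in $F\otimes\R$, we can multiply $\xi$ by an invertible element of
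$F$ to make it totally positive.
\end{pf}

\begin{lemma}\label{le:linear}
Let $H\neq0$ be a finite-dimensional complex vector space, spanned by a set $\mathcal S$ of
non-zero vectors. Assume that
\begin{description}
\item[(i)] if $H=P\oplus Q$ and $\mathcal S\subset P\cup Q$, then $P=0$ or $Q=0$;
\item[(ii)] for each $e\in\mathcal S$ there are subspaces $P$, $Q$ of equal
dimension with $P+Q=H$, $P\cap Q=\C e$ and $\mathcal S\subset P\cup Q$.
\end{description}
Then $\dim H=1$.\footnote{This is a version of a familiar fact about
contractions of connected matroids. We include a direct proof.}
\end{lemma}

\begin{pf}
Suppose that $\dim H>1$. All the subspaces in (ii) have dimension
$(\dim H+1)/2<\dim H$. Take $e\in\mathcal S$ with its pair $(P,Q)$. Take also
$e'\in\mathcal S\setminus Q$ with its pair $(P',Q')$, labelled so that $e\in P'$.

The space $Q$ is spanned by $\mathcal S\cap Q$, since this set contains $e$ and spans
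$H/P\cong Q/\C e$. As $e'\notin Q$, we get $Q=(Q\cap P')\oplus(Q\cap Q')$.
Because $P\cap Q=\C e\subset Q\cap P'$, it follows that
\[
H=\bigl(P+(Q\cap P')\bigr)\oplus(Q\cap Q').
\]
Every vector of $\mathcal S$ lies in one of the two summands, so $Q\cap Q'=0$ by (i).
Then $Q\subset P'$, and $Q=P'$ by dimension. This is absurd, since $e'\in P'\setminus Q$.
\end{pf}

\begin{proposition}\label{pr:converse}
Let $F$ be special, $\xi\in K$ totally positive and $\kappa\in K$. Then
$Z:=Z(F,\xi,\kappa)$ is a non-degenerate, connected, closed, totally geodesic
submanifold of $M$. It has a finite unramified cover $M(F,\Phi_F,U')$, with $U'$ of
finite index in $U\cap F$.
\end{proposition}

\begin{pf}
The decomposition of $F$ into fields splits $Z$ and $M$ into products, so we may
assume that $F$ is a field. Choose an integer $m>0$ with $m\xi,m\kappa\in\calo_K$, and
let $U':=\{u\in U\cap F\mid u\equiv1\bmod m\calo_K\}$. The map
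$\iota(z):=\kappa+m\xi\Delta(z)$ satisfies
\[
\iota(uz+n)=u\,\iota(z)+(1-u)\kappa+m\xi n,\qquad u\in U',\ n\in\calo_F .
\]
So it induces a holomorphic immersion $M(F,\Phi_F,U')\to M$ with image $Z$. Hence
$Z$ is an irreducible subvariety, clearly non-degenerate. The irreducible
components of $\pi^{-1}(Z)$ are the $\Gamma$-translates of
$\tilde Z:=\kappa+\xi\Delta(\tilde M_F)$. It suffices to show that distinct translates are
disjoint: then $Z$ is smooth and locally affine, and the immersion is a covering of $Z$.

Let $g(z)=uz+n$ be an element of $\Gamma$ with $g\tilde Z\cap\tilde Z\ne\emptyset$. Then
\[
u\Delta(z)-\Delta(z')=c:=\xi^{-1}(\kappa-u\kappa-n)\in K
\]
for some $z,z'\in\tilde M_F$. Take $\phi\in\Phi_F$. All its extensions $e$ lie in $\Phi$,
so all of them satisfy $e(c)=z_\phi e(u)-z'_\phi$. Thus $c$ is in the span of $u$ and $1$ in
$K\otimes_{F,\phi}\C$, and consequently $c=uf-f'$ with $f,f'\in F$. We obtain
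$u\Delta(z-f)=\Delta(z'-f')$.

Now take a real embedding $\rho$ of $F$. Since $z_\rho-\rho(f)\neq0$, all the $\sigma_a$,
$a\le s+t$, which extend $\rho$ take the same value on $u$. One of them is real, so
their conjugates take this value too. Therefore $u$ is a scalar in
$K\otimes_{F,\rho}\C$, that is, $u\in F$. Then $c\in F$, and
$g(\kappa+\xi\Delta(w))=\kappa+\xi\Delta(uw-c)$ for all $w\in\tilde M_F$. So
$g\tilde Z=\tilde Z$.
\end{pf}

\subsection{Consequences and an example}
\label{ss:consequences}

The following statement includes Corollary \ref{cor:criterion}.

\begin{corollary}
Let $M=M(K,\Phi,U)$ be an OT-manifold. If no proper subfield of $K$ is special, $M$ has
no non-trivial subvarieties. Otherwise, the non-trivial irreducible subvarieties
form a countably infinite set, their union is dense, and each has dimension at most
$\frac12\dim M$.
\end{corollary}

\begin{pf}
For $F=K$ we have $Z(F,\xi,\kappa)=M$. Let $F\ne K$ be special. The map $\Delta$ repeats
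a coordinate $z_\phi$, $\phi\in\Phi_F$, exactly $[K:F]$ times. A real embedding of $F$
has $a\ge1$ real and $2b$ non-real extensions, with $a+2b=[K:F]\geq 2$, and its coordinate
is repeated $a+b\ge2$ times. Hence $s+t\ge2(s_F+t_F)$.

There are countably many triples $(F,\xi,\kappa)$. Since $K$ is dense in $K_\R$, the
points $\kappa+\xi\Delta(z)$, for a fixed $z\in\tilde M_F$, are dense in $\tilde M$. A finite
union of proper subvarieties is not dense, so there are infinitely many of them.
\end{pf}

Theorem \ref{thm:main} also shows that a product of OT-manifolds has only countably many
non-degenerate irreducible subvarieties, so that none of them moves in a family.
Moosa and Toma \cite{MT} proved the absence of families for the subvarieties of $M^r$ which project onto each
factor, assuming that $M$ has no non-trivial subvarieties. Applying the theorem to graphs,
we get a description of maps; for automorphisms, compare \cite{BV}.

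\begin{corollary}
Every non-constant meromorphic map $f$ from an OT-manifold $M'=M(K',\Phi',U')$ to an OT-manifold
$M=M(K,\Phi,U)$ is a holomorphic immersion. It lifts to a map $z\mapsto\kappa+\xi\Delta(z)$,
where $\Delta$ comes from an isomorphism of $K'$ with a special subfield of $K$.
In particular, bimeromorphic OT-manifolds are biholomorphic, and their
fields are isomorphic.
\end{corollary}

\begin{pf}
The graph $Z\subset M'\times M$ is non-degenerate, so it comes from a special subalgebra
$F\subset K'\times K$. A graph is not a product of two subvarieties of positive
dimension, so $F$ is a field. It embeds in both $K'$ and $K$, and is special in
each. Since $Z$ projects onto $M'$, no coordinate of $\tilde M_F$ is repeated in
$\tilde M'$, which forces $[K':F]=1$. So $\tilde Z$ is the graph of an affine map of the
stated form. The projection $Z\to M'$ is then bimeromorphic and locally biholomorphic, hence an
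isomorphism.
\end{pf}

Changing $\Phi$ does not change the underlying smooth manifold, but it can change the complex
structure; this was studied by Kanda \cite{Kanda}. Condition (b) of Definition
\ref{def:special} shows that it can even remove all non-trivial subvarieties.

\begin{example}\label{ex:six}
We use the field and the units of \cite[Section 3]{OVV}. Let $K=\Q(\alpha)$, where
$\alpha^6=2$, and let $U$ be the admissible group generated by $\alpha^2-1$ and $(\alpha-1)^2$.
The embeddings of $K$ are $e_0,\dots,e_5$, with
$e_m(\alpha)=2^{1/6}\exp(2\pi\sqrt{-1}\,m/6)$, and $s=t=2$.

A proper special subfield has both real and non-real embeddings, so it is cubic. The only
cubic subfield is $F=\Q(\alpha^2)$, because the norm of $\alpha$ to a cubic subfield is
$\pm\alpha^2$. It satisfies condition (a). On $F$ we have $e_1=e_4$ and $e_2=\bar e_1$.
Therefore:
\begin{itemize}
\item for $\Phi=\{e_1,e_4\}$, the field $F$ is special, and the fourfold $M$ contains a dense
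countable union of surfaces, so the bound $\frac12\dim M$ is attained;
\item for $\Phi=\{e_1,e_2\}$, the fourfold $M$ has no non-trivial subvarieties.
\end{itemize}
The two manifolds are diffeomorphic, by conjugation of the last coordinate. The second is
covered neither by \cite{OV}, since $t=2$, nor by the sufficient condition of \cite{OVV}, since $\alpha^2-1$ does
not generate $K$.
\end{example}

\begin{remark}
It was conjectured in \cite{V2} that an OT-manifold contains an Inoue surface if and only if
$K$ has a cubic subfield with exactly one real embedding. By Theorem \ref{thm:main}, this
condition is necessary. By Example \ref{ex:six}, it is not sufficient. An OT-manifold
contains a surface precisely when $K$ has a {\em special} cubic subfield.
\end{remark}

\end{document}
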